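# Scalar curvature rigidity for Gagliardo–Nirenberg inequalities: the exact range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that an open subset of a Riemannian $n$-manifold, $n\ge3$, has nonnegative total scalar curvature and satisfies $\|u\|_s\le C\|\nabla u\|_2^\theta\|u\|_q^{1-\theta}$ with the sharp Euclidean constant, where $0<q<s<2n/(n-2)$. We prove that these hypotheses force flatness if and only if $n\ge7$ or $q\le 2+4/(n+2)$. Flatness was previously known for Nash's inequality and for part of the Del Pino–Dolbeault family. We also find the maximal interval of exponents in Cheng's rigidity theorem for Yamabe-type constants.

## 1. Introduction

Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\ge 3$, with scalar curvature $S$, trace-free Ricci tensor $E$ and Weyl tensor $W$. Fix $0<q<s<2^*=\frac{2n}{n-2}$ and put

$$\frac1s=\frac{\theta}{2^*}+\frac{1-\theta}{q},\qquad \mu=\frac{2(1-\theta)}{q\theta},\qquad \nu=\frac2{s\theta},\qquad 
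\mathcal Q_g(u)=\frac{\int|\nabla u|^2\,\big(\int|u|^q\big)^{\mu}}{\big(\int|u|^s\big)^{\nu}} .$$

Note that $1+\mu-\nu=2/n$. Let $\Lambda>0$ be the infimum of this quotient on $\mathbb R^n$. An open set $V\subset M$ *satisfies* (GN) if $\mathcal Q_g(u)\ge\Lambda$ for all nonzero Lipschitz functions $u$ with compact support in $V$. Consider the following assertions, each about all $(M^n,g)$ and all $V$.

- **(I)** (GN) implies $S\le0$ on $V$.
- **(II)** (GN) and $\int_V\lambda_{\min}(\mathrm{Ric})\ge0$ imply that $V$ is flat.
- **(III)** (GN) and $\int_VS\ge0$ imply that $V$ is flat.

### Previous results

Cheng [6] studied the Del Pino–Dolbeault family $\{q,s\}=\{\alpha+1,2\alpha\}$, $\alpha\neq1$. He proved (I) for $\alpha<\frac{n+4}n$ and (II) for $\alpha<\frac{n+6}{n+2}$. He proved (III) when $\alpha<\frac{n+6}{n+2}$ and

$$(2n^2+3n-38)\alpha^2-(4n^2+2n-50)\alpha+2n^2-n-24<0 .$$

For large $n$, this confines $\alpha$ to an interval of length $O(1/n)$ around $1$. He observed that (III) fails at the Sobolev endpoint $\alpha=\frac n{n-2}$, and left the sharpness of his ranges open.

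For Nash's inequality, $(q,s)=(1,2)$, Druet, Hebey and Vaugon [9] proved (I) and rigidity under $\mathrm{Ric}\ge0$. Cheng and Lu [7] recently proved (III) in that case. For $q=2$, Mukherjee and Sarkar [14] proved (I). Both known proofs of (III) rely on explicit formulas for the Euclidean optimizers.

### New results

**Theorem 1.** *Let $0<q<s<2^*$. Each of* (I), (II), (III) *is true if and only if the corresponding condition below holds.*

| | (I) | (II) | (III) |
|---|---|---|---|
| $n=3$ | $q\le 10/3$ | $q\le10/3$ | $q\le14/5$ |
| $n=4$ | always | $q\le 8/3$ | $q\le8/3$ |
| $n=5$ | always | $q\le18/7$ | $q\le 18/7$ |
| $n=6$ | always | always | $q\le5/2$ |
| $n\ge7$ | always | always | always |

In particular, in Cheng's family (III) holds exactly when $\alpha\le\frac{n+6}{n+2}$ and $\alpha<\frac n{n-2}$. This includes every $\alpha\in(0,1)$ in every dimension. The counterexamples come from the next theorem.

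**Theorem 2.** *Every point of $M$ has a neighbourhood satisfying* (GN) *in each of these cases:*

- (a) *$n=3$, $q>10/3$, and $g$ is arbitrary;*
- (b) *$n\le5$, $q>2+\frac4{n+2}$, and $S\le0$;*
- (c) *$n=6$, $q>5/2$, and $g$ is scalar-flat and locally conformally flat.*

For the critical Sobolev inequality, low-dimensional phenomena of this kind go back to [3, 10].

When $\{q,s\}=\{\alpha+1,2\alpha\}$, define $\mathcal Y_g$ by replacing $\int|\nabla u|^2$ in $\mathcal Q_g$ with

$$\mathcal E_g(u)=\int\Big(|\nabla u|^2+\frac{S\,u^2}{2(1+\alpha)}\Big).$$

For $\alpha>1$ this is Case's weighted Yamabe quotient [5] with constant weight. Cheng's second main theorem states that $\mathcal Y_g\ge\Lambda$ on $V$ implies flatness if $\alpha$ is sufficiently close to $1$.

**Theorem 3.** *Let $\alpha_3=9/5$, and let $\alpha_n=\frac{n+1}{n-1}$ for $n\ge4$. Suppose that $\alpha\in(0,\alpha_n)\setminus\{1\}$ and that $\mathcal Y_g(u)\ge\Lambda$ for all nonzero Lipschitz $u$ with compact support in $V$. Then $V$ is flat. The number $\alpha_n$ cannot be increased.*

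Theorem 3 identifies the maximal open interval of rigidity. We do not classify every individual $\alpha\ge\alpha_n$ for $\mathcal Y_g$.

As in [6, 7], we correct concentrating test functions by a term involving the Ricci tensor. Our correction preserves the volume of every level set, so only the Dirichlet integral changes. Rigidity then reduces to one moment inequality for the optimizer, which we prove from its differential equation without knowing it explicitly.

## 2. Euclidean optimizers

Let $X=\{w\in\dot H^1(\mathbb R^n):\int|w|^q<\infty\}$. By truncation and smoothing, the Euclidean inequality holds on $X$. For $0\neq w\in X$ write

$$D(w)=\int|\nabla w|^2-\Lambda\Big(\int|w|^s\Big)^{\nu}\Big(\int|w|^q\Big)^{-\mu}\ge0,\qquad M_k(w)=\int|x|^k|\nabla w|^2 .$$

A minimizing sequence can be taken radial and nonincreasing, with $\int w^q=\int w^s=1$. It is then dominated by $C\min(r^{-n/2^*},r^{-n/q})\in L^s$, where $r=|x|$. Helly's theorem and lower semicontinuity give an optimizer.

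Let $U$ be any nonnegative radial nonincreasing optimizer, with $\{U>0\}=B_{R_0}$, $R_0\le\infty$, and write $M_k=M_k(U)$. Set

$$F(u)=u^{s-1}-u^{q-1},\qquad G(u)=\frac{u^s}s-\frac{u^q}q .$$

After multiplication by a constant and dilation,

$$\int|\nabla U|^2=\theta\int U^s,\qquad \int U^q=(1-\theta)\int U^s. \tag{1}$$

The Euler–Lagrange equation is then $-\Delta U=F(U)$ in $B_{R_0}$, and $U$ is smooth there by subcritical regularity. We have $U'<0$ on $(0,R_0)$. Indeed, at a zero of $U'\le0$ we would have $U''=0$ and $F(U)=0$, so ODE uniqueness would make $U$ constant.

Define

$$m=-r^{n-1}U',\qquad H=\tfrac12U'^2+G(U),\qquad P=r^nH-\tfrac{n-2}2\,mU .$$

Then

$$m'=r^{n-1}F(U),\qquad H'=-\frac{n-1}rU'^2,\qquad P'=nr^{n-1}\Big(G(U)-\frac{UF(U)}{2^*}\Big). \tag{2}$$

By (1), $\int_0^{R_0}P'=0$. Moreover, $P'$ has the sign of $U-u_*$, where $u_*=(1-\theta)^{-1/(s-q)}>1$. Hence $P>0$ on $(0,R_0)$, $P\to0$ at $R_0$, and $U(0)>u_*$.

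The positive function $m$ decreases where $U<1$. So it is bounded, and $mU\to0$ at $R_0$. It follows that $H\to0$ at $R_0$, and therefore $H>0$. In particular, $U'^2\ge U^q/q$ where $U$ is small. Integrating this inequality and the bound on $m$ gives, for large $r$,

$$U\le Cr^{2-n},\qquad U\le Cr^{-2/(\bar q-2)}\quad\text{for every }\bar q\ge q\text{ with }\bar q>2. \tag{3}$$

**Proposition 4 (moment inequality).** *If $n\ge7$, or if $n=6$ and $q\le5/2$, then $M_4<\infty$ and*

$$\frac{M_2^2}{M_0M_4}>\frac{(n+2)(n-6)}{(n+4)(n-4)} .$$

*Proof.* For $n=6$ we need only prove finiteness, and may assume $R_0=\infty$. Since $m>0$, (2) gives $\int^\infty r^5U^{q-1}dr<\infty$, hence $\int^\infty r^5U^{3/2}dr<\infty$. Monotonicity of $m$ gives $U(r)\ge c\,m(2r)r^{-4}$ for large $r$. So $\int^\infty m^{3/2}\,dr/r<\infty$, and $M_4=|\mathbb S^5|\int m^2\,dr/r<\infty$.

Now let $n\ge7$. Then $M_4<\infty$ because $m$ is bounded.

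*Step 1: $K:=F(U)H+nG(U)U'/r$ is positive on $(0,R_0)$.* The function

$$\ell(u)=\frac{G(u)}{uF(u)}=\frac1s-\frac{1/q-1/s}{u^{s-q}-1}$$

increases on $(0,1)$ and on $(1,\infty)$, with $\ell(0+)=1/q$ and $\ell(u_*)=1/2^*$. Hence $(G/F)'\ge\ell>1/2^*$ on $(0,1)\cup(u_*,\infty)$. Where $U\ne1$, set

$$Z=\frac{r^nK}{F(U)}=P-n\,mU\Big(\ell(U)-\frac1{2^*}\Big).$$

Differentiation gives the identity of Erbe and Tang [11] (see also [15]):

$$Z'=nr^{n-1}U'^2\Big((G/F)'(U)-\frac1{2^*}\Big).$$

There are four cases.

- Where $U>u_*$, $Z$ increases from $Z(0)=0$, so $Z>0$.
- Where $1<U\le u_*$, we have $Z\ge P>0$.
- Where $U=1$, we have $K=nG(1)U'/r>0$.
- Where $U<1$, $Z$ increases to the limit $0$ at $R_0$, so $Z<0$.

Since $F(U)$ has the sign of $U-1$, we obtain $K>0$ throughout.

*Step 2: $H^{-1/(n-1)}$ is strictly convex in $t=r^2/2$.* Put $y=-U'/r>0$. Then $H=ty^2+G(U)$, $H_t=-(n-1)y^2$ and $2ty_t=F(U)-ny$. Therefore

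$$\big(H^{-\frac1{n-1}}\big)_{tt}=H^{-2-\frac1{n-1}}\,\frac yt\,\big(nty^3+H(F(U)-ny)\big)=H^{-2-\frac1{n-1}}\,\frac yt\,K>0 .$$

*Step 3: comparison of moments.* Extend $H$ by zero and put $I_k=\int_0^\infty Hr^{n-1+k}dr$. By (2), $M_k=|\mathbb S^{n-1}|\frac{n+k}{n-1}I_k$.

Choose $c_1,c_2>0$ so that the corresponding moments of $H_*=(c_1+c_2r^2)^{1-n}$ satisfy $I_0^*=I_0$ and $I_2^*=I_2$. By Step 2, $\{H>H_*\}$ is a nonempty interval, with endpoints $r_1<r_2$. If $r_2=\infty$, then $\int(H-H_*)(r^2-r_1^2)r^{n-1}dr>0$, contrary to the choice of $H_*$. Thus $r_2<\infty$, and

$$I_4-I_4^*=\int_0^\infty(H-H_*)(r^2-r_1^2)(r^2-r_2^2)\,r^{n-1}dr<0 .$$

Beta integrals give $I_2^*/I_0^*=\frac{c_1}{c_2}\frac n{n-4}$ and $I_4^*/I_2^*=\frac{c_1}{c_2}\frac{n+2}{n-6}$. Hence

$$\frac{M_2^2}{M_0M_4}=\frac{(n+2)^2}{n(n+4)}\frac{I_2^2}{I_0I_4}>\frac{(n+2)^2}{n(n+4)}\cdot\frac{n(n-6)}{(n-4)(n+2)}.\qquad\square$$

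Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $U_L=\chi(|x|/L)U$. For $k\in\{2,4\}$ consider the condition

$$(T_k):\qquad n\ge k+2\quad\text{or}\quad q\le2+\frac4{n+k-2}.$$

Note that $(T_4)$ implies $(T_2)$.

**Lemma 5.** *As $L\to\infty$, $M_k(U_L)\to M_k\in(0,\infty]$ for $k=0,2,4$. Under $(T_k)$,*

$$D(U_L)=o\big(L^{-k}M_k(U_L)\big).$$

*Proof.* We may assume $R_0=\infty$. If $M_k=\infty$, the first assertion is clear. If $M_k<\infty$, it follows from Hardy's inequality $\int|x|^{k-2}U^2\le CM_k$.

For large $r$, monotonicity of $m$ gives $|U'(r)|\le2U(r/2)/r$, and also $U^s\le U^q\le qU'^2$. Since $D(U)=0$, we get

$$D(U_L)\le C\int_{|x|>L/4}\frac{U^2}{|x|^2}.$$

If $M_k<\infty$, the right side is $o(L^{-k})$. If $M_k=\infty$, then (3) and $(T_k)$ give $U\le Cr^{-(n+k-2)/2}$. The right side is then $O(L^{-k})$, which suffices. $\square$

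## 3. Equimeasurable test functions

Fix $p\in M$. In the next lemma $E$, $W$ and $\Delta S=\operatorname{tr}\nabla^2S$ are evaluated at $p$, and $S_0=S(p)$.

**Lemma 6.** *Fix $b\in\mathbb R$. There is $\delta_0>0$ such that for every $|a|\le\delta_0^2$ there is a Lipschitz function $\rho$ near $p$, uniformly comparable to $d(p,\cdot)$, with the following property. If $w$ is a radial Lipschitz function supported in $B_{\delta_0}\subset\mathbb R^n$, then $u=w(\rho)$ is equimeasurable with $w$, and*

$$\int_M|\nabla u|^2=\int_{\mathbb R^n}A(|x|)\,|\nabla w|^2,\qquad\int_MSu^2=\int_{\mathbb R^n}B(|x|)\,w^2 .$$

*Here, with $\lambda=\rho+|a|^{1/2}$ and a constant $c_n$ depending only on $n$,*

$$A(\rho)=1-\frac{S_0\rho^2}{n(n+2)}+c_nS_0^2\rho^4-\frac{6\Delta S+|W|^2}{12n(n+2)(n+4)}\rho^4+\frac{|E|^2\,\Pi_{a,b}(\rho)}{18n(n+2)^3}+O(\lambda^5),$$

$$B(\rho)=S_0+\frac{\Delta S}{2n}\rho^2+O(\lambda^3),$$

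*where*

$$\Pi_{a,b}(\rho)=(n+2)a^2+2a\big[(n+4)b+n\big]\rho^2+\big[(n+10)b^2+2(n-6)b+d_n\big]\rho^4,$$

$$d_n=\frac{(n-6)(n^2+4n+12)}{(n+4)(n-2)} .$$

*Proof.* In geodesic polar coordinates the volume element is $J(r,\omega)r^{n-1}dr\,d\omega$, where $J=1+j_2r^2+j_3r^3+j_4r^4+O(r^5)$. Let $\langle\cdot\rangle$ denote the average over $\omega\in\mathbb S^{n-1}$. By Gray's expansion [12],

$$j_2=-\tfrac16\mathrm{Ric}(\omega,\omega),\qquad\langle j_3\rangle=0,\qquad\langle j_4\rangle=\frac{5S_0^2+8|\mathrm{Ric}|^2-3|\mathrm{Rm}|^2-18\Delta S}{360\,n(n+2)} .$$

Put

$$\zeta=-\frac{E(\omega,\omega)}{6(n+2)},\qquad z=\frac{j_2}{n+2}=\zeta-\frac{S_0}{6n(n+2)} .$$

Since $\zeta$ is a spherical harmonic of degree two,

$$\langle\zeta\rangle=0,\qquad\langle|\nabla\zeta|^2\rangle=2n\langle\zeta^2\rangle,\qquad\langle\zeta^2\rangle=\frac{|E|^2}{18n(n+2)^3}.$$

The decomposition $|\mathrm{Rm}|^2=|W|^2+\frac4{n-2}|E|^2+\frac{2}{n(n-1)}S_0^2$ gives, for a dimensional constant $c_n'$,

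$$\frac{10\langle j_4\rangle}{n+4}=c_n'S_0^2-\frac{6\Delta S+|W|^2}{12n(n+2)(n+4)}+\frac{(4n-14)(n+2)^2}{(n+4)(n-2)}\langle\zeta^2\rangle. \tag{4}$$

Define $\sigma(r,\omega)$ by $\sigma^n=n\int_0^rJ(t,\omega)t^{n-1}dt$. The volume element becomes $\sigma^{n-1}d\sigma\,d\omega$, and

$$\sigma=r+zr^3+\frac{j_3}{n+3}r^4+\Big(\frac{j_4}{n+4}-\frac{n-1}2z^2\Big)r^5+O(r^6).$$

Consequently,

$$\sigma_r^2=1+6z\sigma^2+\frac{8j_3}{n+3}\sigma^3+\Big(\frac{10j_4}{n+4}-(5n-2)z^2\Big)\sigma^4+O(\sigma^5).$$

Let $f=a+b\rho^2$ and $f_1=nf+\rho f'=na+(n+2)b\rho^2$. Define $\rho$ implicitly by

$$\sigma^n=\rho^n(1+nf\zeta).$$

For small $\lambda$, $\partial\sigma/\partial\rho$ is close to $1$ and $|\nabla_\omega\sigma|\le C\rho$, so $\rho$ is well defined and Lipschitz. The volume element is exactly $(1+f_1\zeta)\rho^{n-1}d\rho\,d\omega$. Since $\langle\zeta\rangle=0$, this proves equimeasurability.

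Regard $r$ as a function of $(\rho,\omega)$:

$$r=\rho\big(1+f\zeta-z\rho^2+O(\lambda^3)\big).$$

This expansion can be differentiated in $\omega$. Taylor expansion of $S$ in $B=\langle S(1+f_1\zeta)\rangle$ gives the formula for $B$. By the Gauss lemma, $|\nabla\rho|^2=(1+|d_\omega r|_g^2)/r_\rho^2$. Hence

$$A=\Big\langle\sigma_r^2\,(\sigma/\rho)^{2n-2}\,(1+|d_\omega r|_g^2)\,(1+f_1\zeta)^{-1}\Big\rangle .$$

Up to $O(\lambda^5)$, the four factors are

$$\begin{aligned}
&1+6z\rho^2+12f\zeta z\rho^2+\tfrac{8j_3}{n+3}\rho^3+\big(\tfrac{10j_4}{n+4}-(5n-2)z^2\big)\rho^4,\\
&1+2(n-1)f\zeta+(n-1)(n-2)f^2\zeta^2,\\
&1+(f-\rho^2)^2|\nabla\zeta|^2,\\
&1-f_1\zeta+f_1^2\zeta^2 .
\end{aligned}$$

Multiply, average and use (4). Terms linear in $\zeta$ disappear, and the coefficient of $\langle\zeta^2\rangle$ is

$$\begin{aligned}
&\Big(\tfrac{(4n-14)(n+2)^2}{(n+4)(n-2)}-5n+2\Big)\rho^4+12nf\rho^2+(n-1)(n-2)f^2\\
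&\qquad+2n(f-\rho^2)^2+f_1^2-6\rho^2f_1-2(n-1)ff_1 .
\end{aligned}$$

Substituting $f$ and $f_1$ gives $\Pi_{a,b}$. $\square$

## 4. Rigidity

We choose parameters $a_0,b$ as follows.

If $n\le5$, or if $n=6$ and $q>5/2$, take $a_0=b=0$. Then $\Pi_{a_0,b}(r)=d_nr^4$, where $d_n<0$ for $n\le5$ and $d_6=0$.

In all other cases Proposition 4 applies, and we take

$$b=\frac{n-6}{2(n-2)},\qquad a_0=-\frac{3(n-4)}{2(n-2)}\,\tau,\qquad\tau=\frac{M_2}{M_0}.$$

Then

$$\Pi_{a_0,b}(r)=\frac{9(n+2)(n-4)^2}{4(n-2)^2}\Big(\tau^2-2\tau r^2+\frac{(n+2)(n-6)}{(n+4)(n-4)}r^4\Big),$$

and Proposition 4 says exactly that $\int\Pi_{a_0,b}(|x|)|\nabla U|^2<0$. Thus the number

$$e:=-\lim_{L\to\infty}\frac1{M_4(U_L)}\int\Pi_{a_0,b}(|x|)\,|\nabla U_L|^2 \tag{5}$$

is positive, except that $e=0$ when $n=6$ and $q>5/2$.

**Proof of the positive assertions of Theorem 1.** Let $V$ satisfy (GN), and let $p\in V$. Fix a small $\delta>0$ and put $\varepsilon=\delta/L$. Apply (GN) to $u=U_L(\rho/\varepsilon)$. By equimeasurability and scaling,

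$$0\le D(U_L)+\int\big(A(\varepsilon|x|)-1\big)|\nabla U_L|^2. \tag{6}$$

Assume $(T_2)$, and use Lemma 6 with both parameters zero. Divide (6) by $\varepsilon^2M_2(U_L)$ and let $L\to\infty$. Lemma 5 gives $0\le-\frac{S(p)}{n(n+2)}+C\delta$. Letting $\delta\to0$ proves (I).

Assume next that $(T_4)$ holds and $S\equiv0$ on $V$. Use Lemma 6 with $a=a_0\varepsilon^2$ and the $b$ chosen above. Then $\Pi_{a,b}(\varepsilon r)=\varepsilon^4\Pi_{a_0,b}(r)$, and $\lambda^5\le C\delta\varepsilon^4(1+|x|^4)$ on the support of $U_L$. Divide (6) by $\varepsilon^4M_4(U_L)$, let $L\to\infty$, and then let $\delta\to0$. This gives

$$\frac{|W(p)|^2}{12n(n+2)(n+4)}+\frac{e\,|E(p)|^2}{18n(n+2)^3}\le0. \tag{7}$$

Under the conditions listed for (III), $(T_4)$ holds and $e>0$. By (I), the hypothesis $\int_VS\ge0$ forces $S\equiv0$. Then (7) gives flatness.

Under the conditions listed for (II), assertion (I) gives $\lambda_{\min}(\mathrm{Ric})\le S/n\le0$. The integral hypothesis therefore forces $\mathrm{Ric}\equiv0$. This is flatness if $n=3$. If $n\ge4$, then $(T_4)$ holds and (7) gives $W=0$. $\square$

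## 5. Local validity and counterexamples

In this section the exponents are as in Theorem 2, so $q>2$. Put $k=2$ in case (a), and $k=4$ in cases (b) and (c). We use repeatedly the elementary bound

$$|w(r)|\le C\|\nabla w\|_2\,r^{-(n-2)/2}\qquad\text{for radial }w\in\dot H^1(\mathbb R^n). \tag{8}$$

### 5.1. A remainder term for radial functions

The next proof uses a Pohozaev obstruction, in the spirit of Brezis and Nirenberg [3].

**Lemma 7.** *There is $c>0$ such that, for all $R>0$ and all nonzero radial $w\in H^1_0(B_R)$,*

$$D(w)\ge cR^{-k}M_k(w)\quad\text{in cases (a), (b)},$$

$$D(w)\ge cR^{-4}\,\|\nabla w\|_2^2\,\frac{\int|x|^4|w|^q}{\int|w|^q}\quad\text{in case (c)}.$$

*Proof.* Let $0<\eta\le\frac12$ and $\psi=1-\eta(r/R)^k$. Put $(\psi_1,\psi_2)=(\psi,1)$ in cases (a), (b), and $(\psi_1,\psi_2)=(1,\psi)$ in case (c). It suffices to show that, for some $\eta$,

$$\Lambda_\eta:=\inf_{R,\,w}\frac{\int\psi_1|\nabla w|^2\,\big(\int\psi_2|w|^q\big)^\mu}{\big(\int|w|^s\big)^\nu}\ \ge\ \Lambda .$$

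In case (c) this reduction uses $(1-t)^\mu\le1-\min(\mu,1)t$ for $0\le t\le1$. Suppose instead that $\Lambda_\eta<\Lambda$ for all $\eta$. Constants below are independent of small $\eta$.

*Step 1: a minimizer.* Take a minimizing sequence $(R_j,w_j)$, scaled so that $w_j\ge0$ and $\int w_j^q=\int w_j^s=1$. It is bounded in $\dot H^1$. By Rellich's theorem, (8) and the $L^q$ bound, a subsequence converges in $L^s$ to some $w\neq0$, and $R_j\to R\in(0,\infty]$.

If $R=\infty$, the weights tend to $1$ locally uniformly. Lower semicontinuity then gives $w$ a Euclidean quotient smaller than $\Lambda$, which is impossible. So $R<\infty$, and $(R,w)$ is a minimizer.

Rescale so that $\int\psi_1|\nabla w|^2=\theta\int w^s$ and $\int\psi_2w^q=(1-\theta)\int w^s$. Then $w\in C^2(\overline{B_R})$ solves

$$\mathcal Lw:=\operatorname{div}(\psi_1\nabla w)=\psi_2w^{q-1}-w^{s-1}. \tag{9}$$

Since $\Lambda_\eta=\theta(1-\theta)^\mu(\int w^s)^{2/n}$ lies in $[2^{-1-\mu}\Lambda,\Lambda]$, these three integrals are bounded above and away from zero. The Hölder and Sobolev inequalities then give $R\ge c$.

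*Step 2: the Pohozaev identity.* By (9), the derivative of

$$r^n\Big(\frac{\psi_1w'^2}2+\frac{w^s}s-\frac{\psi_2w^q}q\Big)+\frac{n-2}2r^{n-1}\psi_1ww'$$

equals

$$r^{n-1}\Big[n\Big(\frac1s-\frac1{2^*}\Big)w^s-n\Big(\frac1q-\frac1{2^*}\Big)\psi_2w^q-\frac{r\psi_1'w'^2}2-\frac{r\psi_2'w^q}q\Big].$$

The first two terms cancel after integration. Now put $m=-\psi_1r^{n-1}w'$, so that $m(R)\ge0$. We obtain

$$N:=R^{k+2-n}m(R)^2\le C\eta I, \tag{10}$$

where $I=M_k(w)$ in cases (a), (b), and $I=\int|x|^4w^q$ in case (c).

*Step 3: the tail is small.* We claim that there is a radius $r_1$, independent of $\eta$, such that $r_*=\min(r_1,R)$ satisfies

$$\sup_{r\ge r_*}w(r)+|w'(r_*)|\le C\sqrt\eta. \tag{11}$$

If $R\le r_1$, then $I\le C$, and (11) follows from (10). So we may assume $R>r_1$.

*Cases (a), (b).* The hypotheses allow us to choose

$$\max\Big(n-2,\frac2{q-2}\Big)<\gamma<\gamma_1<\frac{n+k-2}2 .$$

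Let $\Gamma(t)=t(t+2-n)$, and fix constants $\Gamma(\gamma)<K_0<K_1<K_2<\Gamma(\gamma_1)$. For small $\eta$ we have $\mathcal Lr^{-t}\le K_0r^{-t-2}$ on $(0,R]$, both for $t=\gamma$ and for $t=2/(q-2)$.

By (8), there is a fixed $r_0$ such that $1-w^{s-q}\ge K_0/K_1$ for $r\ge r_0$. Put

$$\hat w=(K_1r^{-2})^{1/(q-2)}+(r_0/r)^\gamma .$$

On $[r_0,R]$ we have $\mathcal L\hat w\le\frac{K_0}{K_1}\hat w^{q-1}$ and $\mathcal Lw\ge\frac{K_0}{K_1}w^{q-1}$, with $w\le\hat w$ at both ends. The maximum principle gives $w\le\hat w$. Hence there is a fixed $r_1\ge r_0$ such that

$$0\le-m'\le K_2r^{n-3}w\qquad\text{on }[r_1,R].$$

Let $\kappa=\gamma_1+2-n>0$ and $Y=\max_{[r_1,R]}r^\kappa m$. Integrating inward from $R$ gives

$$w(r)\le\frac{Yr^{-\gamma_1}}{(1-\eta)\gamma_1},\qquad m(r)\le m(R)+\frac{K_2\,Yr^{-\kappa}}{(1-\eta)\Gamma(\gamma_1)} .$$

Since $K_2<\Gamma(\gamma_1)$, it follows for small $\eta$ that $Y\le CR^\kappa m(R)$. Since $n+k-2-2\gamma_1>0$, we get $Y^2\le CN$ and

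$$I\le C+CY^2R^{n+k-2-2\gamma_1}\le C+CN .$$

Now (10) gives $N\le C\eta$, and (11) follows.

*Case (c).* Fix $r_0$ such that $w^{s-q}\le\frac12$ for $r\ge r_0$, and take $r_1\ge 2r_0$. Then $m$ is nonincreasing on $[r_0,R]$, so $m(2r_0)\le Cw(r_0)\le C$. Thus $w\le Cr^{-4}$ for $r\ge2r_0$. Since $q>5/2$, this gives $I\le C$, and (10) gives $m(R)^2\le C\eta$.

On $[r_1,R]$ we also have $w\le m(r_1)r^{-4}$. Hence

$$m(r_1)\le m(R)+\int_{r_1}^Rr^5w^{q-1}dr\le m(R)+C\,m(r_1)\int_{r_1}^\infty r^{1-4(q-2)}dr .$$

For a large fixed $r_1$ this gives $m(r_1)\le2m(R)$, and (11) follows.

*Step 4: contradiction.* Fix a small $t>0$. By (8) and $q>2$, equation (9) on $[t,r_*]$ can be viewed as a linear system for $(w,m)$ with bounded coefficients. Gronwall's inequality and (11) give $\sup_{r\ge t}w\le C_t\sqrt\eta$. The $L^{2^*}$ and $L^q$ bounds then give

$$c\le\int w^s\le Ct^{n(1-s/2^*)}+C\big(C_t\sqrt\eta\big)^{s-q}.$$

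Letting $\eta\to0$ and then $t\to0$ gives a contradiction. $\square$

### 5.2. Control of the nonradial part

For $0\le w\in X$, let $\bar w$ be its spherical average about the origin, and put $v=w-\bar w$. For $\beta\in\{q,s\}$ set

$$\mathcal R_\beta=w^\beta-\bar w^\beta-\beta\bar w^{\beta-1}v=\beta(\beta-1)v^2\int_0^1(1-\tau)(\bar w+\tau v)^{\beta-2}d\tau. \tag{12}$$

Since $\beta>2$, $\mathcal R_\beta$ is pointwise comparable to $\bar w^{\beta-2}v^2+|v|^\beta$. Also $\int\mathcal R_\beta=\int w^\beta-\int\bar w^\beta$.

The next lemma follows the method of Bianchi and Egnell [1]. It requires neither uniqueness nor radial nondegeneracy of optimizers.

**Lemma 8.** *Suppose $0\le w_j\in X$, $\int w_j^q\to1$, $\int w_j^s\to1$ and $D(w_j)\to0$. Along a subsequence there are $y_j\in\mathbb R^n$ such that $w=w_j(\cdot+y_j)$ converges in $X$ to a positive radial optimizer, and*

$$D(\bar w)+\|\nabla v\|_2^2+\int\mathcal R_q+\int\mathcal R_s\le CD(w),$$

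*with $C$ independent of $j$.*

*Proof. Step 1: compactness.* By Lions' lemma [13, Lemma I.1], a bounded sequence in $X$ with $\sup_y\int_{B_1(y)}|w_j|^q\to0$ tends to zero in $L^s$. So, after translation and extraction, $w_j$ converges weakly and almost everywhere to some $U\ne0$.

Let $t_1=\|\nabla U\|_2^2/\Lambda$ and $t_2=\int U^q$, both in $(0,1]$. The Brezis–Lieb lemma [2] and the Euclidean inequality give

$$1\le t_1^{1/\nu}t_2^{\mu/\nu}+(1-t_1)^{1/\nu}(1-t_2)^{\mu/\nu}.$$

Since $1+\mu>\nu$, Young's inequality forces $t_1=t_2=1$. Thus the convergence is strong, and $U$ is an optimizer.

The Schwarz rearrangement of $U$ is also an optimizer, with the same Dirichlet integral. By Section 2, it has negative radial derivative on $(0,R_0)$. Under these two conditions, the Brothers–Ziemer theorem [4] says that $U$ is a translate of its rearrangement. We may therefore assume that $U$ is radial. Moreover $R_0=\infty$: otherwise $U(R_0)=U'(R_0)=0$, contradicting ODE uniqueness because $q>2$.

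The maps $y\mapsto\int w_j(x+y)\chi(|x|)\,x\,dx$ converge in $C^1$ to the corresponding map for $U$. That map vanishes at $0$, and its derivative there is a negative multiple of the identity. After further translations tending to zero, we therefore have

$$\int v\,\chi(|x|)\,x\,dx=0. \tag{13}$$

*Step 2: expansion.* We suppress the index $j$. We have $\bar w\to U$ and $v\to0$ in $X$. Put $t^2=\|\nabla v\|_2^2+\int\mathcal R_q\to0$. If $t=0$ there is nothing to prove. For every $\eta>0$,

$$\int|v|^s\le\eta\int|v|^q+C_\eta\int|v|^{2^*},$$

so $\int|v|^s=o(t^2)$. By (8), for $L\ge1$,

$$\int_{|x|>L}\mathcal R_s\le\big(CL^{-(n-2)(s-q)/2}+o(1)\big)t^2. \tag{14}$$

Using the Hölder and Sobolev inequalities on $B_1$, we also get $\int\mathcal R_s\le Ct^2$. The mean value theorem gives

$$D(w)-D(\bar w)=\|\nabla v\|_2^2+(\mu\Lambda+o(1))\int\mathcal R_q-(\nu\Lambda+o(1))\int\mathcal R_s. \tag{15}$$

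It remains to show that (15) is at least $ct^2$ for large $j$.

*Step 3: coercivity.* Otherwise (15) is at most $o(t^2)$ along a subsequence. We may assume that $v/t\to v_\infty$ weakly in $\dot H^1$ and strongly in $L^s_{\rm loc}$. By (12) and (14),

$$t^{-2}\!\int\mathcal R_s\to\frac{s(s-1)}2\int U^{s-2}v_\infty^2,\qquad\liminf t^{-2}\!\int\mathcal R_q\ge\frac{q(q-1)}2\int U^{q-2}v_\infty^2 .$$

If $v_\infty=0$, then (15) is at least $ct^2$, a contradiction. So $v_\infty\neq0$, and

$$\mathcal H:=\int\big(|\nabla v_\infty|^2-F_0'(U)v_\infty^2\big)\le0,\qquad F_0(u)=\frac\Lambda2\big(\nu su^{s-1}-\mu qu^{q-1}\big).$$

In the present normalization $-\Delta U=F_0(U)$. Thus $\varphi=-U'>0$ solves $-\Delta\varphi+\frac{n-1}{r^2}\varphi=F_0'(U)\varphi$. The ground state representation gives

$$\mathcal H\ge\int\varphi^2\big|\partial_r(v_\infty/\varphi)\big|^2+\int\frac{|\nabla_\omega v_\infty|^2-(n-1)v_\infty^2}{r^2}.$$

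Indeed, integration by parts gives equality for functions in $C_c^\infty(\mathbb R^n\setminus\{0\})$. The inequality extends to $\dot H^1$ by density, Hardy's inequality and Fatou's lemma, because $|F_0'(U)|\le Cr^{-2}$ by (3).

The function $v_\infty$ has zero spherical means, so both terms are nonnegative by the Poincaré inequality on $\mathbb S^{n-1}$. Hence both vanish, and $v_\infty=\varphi(r)\,\xi\cdot\omega$ for some $\xi\in\mathbb R^n$. By (13), $\xi=0$, a contradiction. $\square$

### 5.3. Proof of Theorem 2

Fix $p\in M$. At each point near $p$ we choose a centred chart in which $g_{ab}=\delta_{ab}+O(|x|^2)$, with uniform radius and uniform bounds on derivatives of the metric.

- In cases (a), (b) we use the coordinates $\sigma\omega$ of Lemma 6. They arise from normal coordinates by the smooth map $x\mapsto x\big(n\int_0^1J(tx)t^{n-1}dt\big)^{1/n}$, and they satisfy $\det g=1$.
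- In case (c) we use a conformal chart, $g_{ab}=\phi\,\delta_{ab}$, normalized by a Möbius transformation so that $\phi(0)=1$ and $\nabla\phi(0)=0$. Since $n=6$ and $S=0$, the function $\phi$ is harmonic. Hence

$$\int_M|\nabla u|^2=\int|\nabla(\phi u)|^2dx,\qquad\int_Mu^\beta=\int\phi^{3-\beta}(\phi u)^\beta dx. \tag{16}$$

Suppose the theorem fails at $p$. Then there are $u_j\ge0$ supported in $B(p,\delta_j)$, with $\delta_j\to0$ and $\mathcal Q_g(u_j)<\Lambda$. Multiply $u_j$ by a constant so that $\int u_j^q=\int u_j^s=:\varepsilon_j^n$. Then $\int|\nabla u_j|^2<\Lambda\varepsilon_j^{n-2}$. Lions' lemma, applied in the rescaled chart at $p$, gives points $p_j\in\operatorname{supp}u_j$ with $\int_{B(p_j,3\varepsilon_j)}u_j^q\ge c\,\varepsilon_j^n$.

In the chart at $p_j$, put $w_j(x)=u_j(\varepsilon_jx)$ in cases (a), (b), and $w_j(x)=(\phi u_j)(\varepsilon_jx)$ in case (c). The metric is Euclidean up to $O(\delta_j^2)$ on the support, so Lemma 8 applies to $w_j$; in case (c) we use (16) here.

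The translations $y_j$ are bounded, because $w_j$ keeps a fixed amount of mass in $B_4$. The limit is everywhere positive, so $\delta_j/\varepsilon_j\to\infty$. Dropping the index, the functions $w=w_j(\cdot+y_j)$, $\bar w$ and $v$ are supported in $B_R$, where $R=4\delta/\varepsilon$. Put

$$I=\int(1+|x|)^k|\nabla\bar w|^2\ \text{ in (a), (b)},\qquad I=\int(1+|x|)^4(\bar w^q+\bar w^s)\ \text{ in (c)}.$$

Since $\bar w\to U$ in $X$, and by (8), we have $I\le CM_k(\bar w)$ in (a), (b), and $I\le C\int|x|^4\bar w^q$ in (c). Lemmas 7 and 8 therefore give

$$\varepsilon^kI\le C\delta^kD(w),\qquad\|\nabla v\|_2^2+\int\mathcal R_q+\int\mathcal R_s\le CD(w). \tag{17}$$

In each case we shall deduce $0>(1-C\delta^2)D(w)$. This is impossible for small $\delta$.

*Case (a).* Write $g^{ab}=\delta^{ab}+h^{ab}$ and $\tilde h(x)=h(\varepsilon(x+y))$. On $B_R$ we have $|\tilde h|\le C\varepsilon^2(1+|x|)^2\le C\delta^2$. Since $\det g=1$, the inequality $\mathcal Q_g(u_j)<\Lambda$ reads

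$$0>D(w)+\int\tilde h(\nabla w,\nabla w). \tag{18}$$

By (17), the integral has absolute value at most $C\varepsilon^2I+C\delta^2\|\nabla v\|_2^2\le C\delta^2D(w)$.

*Case (b).* Again (18) holds. The identity $\det(\mathrm{Id}+h)=1$ expresses $\operatorname{tr}h$ as a polynomial in $h$ with no constant or linear term. Hence $\operatorname{tr}h=O(|x|^4)$ and $\partial^2\operatorname{tr}h=O(|x|^2)$. The coordinate formula for scalar curvature then gives $S=-\partial_a\partial_bh^{ab}+O(|x|^2)$. By Taylor's formula,

$$\begin{aligned}\big\langle h^{ab}(x_0+r\omega)\omega_a\omega_b\big\rangle&=\frac{\operatorname{tr}h(x_0)}n+\frac{(\Delta\operatorname{tr}h+2\partial_a\partial_bh^{ab})(x_0)}{2n(n+2)}\,r^2+O(r^4)\\&=-\frac{S(x_0)}{n(n+2)}r^2+O\big((|x_0|+r)^4\big).\end{aligned}$$

Take $x_0=\varepsilon y$ and use $S\le0$ to get $\int\tilde h(\nabla\bar w,\nabla\bar w)\ge-C\varepsilon^4I$. By (17),

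$$\int\tilde h(\nabla w,\nabla w)\ge-C\big(\varepsilon^4I+\varepsilon^2I^{1/2}\|\nabla v\|_2+\delta^2\|\nabla v\|_2^2\big)\ge-C\delta^2D(w).$$

*Case (c).* Let $\tilde\phi(x)=\phi(\varepsilon(x+y))/\phi(\varepsilon y)$. Since $(3-q)\mu=(3-s)\nu$, (16) gives

$$\mathcal Q_g(u_j)=\|\nabla w\|_2^2\Big(\int\tilde\phi^{3-q}w^q\Big)^\mu\Big(\int\tilde\phi^{3-s}w^s\Big)^{-\nu}.$$

The function $\tilde\phi$ is harmonic with $\tilde\phi(0)=1$, and $\tilde\phi-1=O(\varepsilon^2(1+|x|)^2)$. By the mean value property, the spherical means of $\tilde\phi^{3-\beta}-1$ are $O(\varepsilon^4(1+|x|)^4)$. Write $w^\beta=\bar w^\beta+\beta\bar w^{\beta-1}v+\mathcal R_\beta$. For $\beta\in\{q,s\}$, the Cauchy–Schwarz inequality and (17) give

$$\Big|\int(\tilde\phi^{3-\beta}-1)w^\beta\Big|\le C\Big(\varepsilon^4I+\varepsilon^2I^{1/2}\Big(\int\mathcal R_\beta\Big)^{1/2}+\delta^2\int\mathcal R_\beta\Big)\le C\delta^2D(w).$$

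Since $\int w^\beta\to1$, the inequality $\mathcal Q_g(u_j)<\Lambda$ again gives $0>(1-C\delta^2)D(w)$. $\square$

**Proof of the negative assertions of Theorem 1.** Apply Theorem 2 to small balls in the following nonflat manifolds.

- For $n=3$ and $q>10/3$, the round sphere refutes (I), (II) and (III).
- For $n=4,5$ and $q>2+\frac4{n+2}$, the Ricci-flat Eguchi–Hanson space, or its product with $\mathbb R$, refutes (II) and (III).
- For $n=3,6$ and $q>2+\frac4{n+2}$, the scalar-flat Schwarzschild metric $(1+|x|^{2-n})^{4/(n-2)}dx^2$ refutes (III).

These cover all remaining entries of the table. $\square$

## 6. Proof of Theorem 3

In this section put $\beta=\frac1{\alpha-1}$, $\varsigma=\operatorname{sign}(\alpha-1)$, $h=\frac n2$ and $d=2\beta-h$. By Del Pino and Dolbeault [8],

$$U(y)=(1+x)_+^{-\beta},\qquad x=\varsigma|y|^2,$$

is a Euclidean optimizer. For either sign of $\alpha-1$,

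$$\mathcal Y_g(u)=\mathcal E_g(u)\Big(\int|u|^{\alpha+1}\Big)^{(d+2-h)/h}\Big(\int|u|^{2\alpha}\Big)^{-(d+1)/h}.$$

Note that $\alpha_n=\min\big(\frac{n+1}{n-1},\frac{n+6}{n+2}\big)$. If $1<\alpha<\alpha_n$, then $d>\max(1,h-1)$. If $\alpha<1$, then $d<-2-h$. In both cases

$$C_\alpha:=\frac{(h-1)(d+1-h)(d+2-h)}{d^2(d^2-1)}>0 .$$

In both cases $M_4$, $\int|y|^2U^2$ and $\int|y|^4(U^{\alpha+1}+U^{2\alpha})$ are finite, and the constant $e$ in (5) is positive.

Direct differentiation gives $U'^2=\frac{r^2}{2(1+\alpha)}(r^{-1}\partial_r)^2U^2$. Integrating by parts twice,

$$M_k=\frac{(n+k)(n+k-2)}{2(1+\alpha)}\int|y|^{k-2}U^2\qquad(k=2,4). \tag{19}$$

*Step 1: space forms.* Fix $p\in V$ and let $K=S(p)/(n(n-1))$. The metric of constant curvature $K$ is locally

$$g_K=\frac{d\xi^2}{1-K\xi^2/4}+\xi^2\Big(1-\frac{K\xi^2}4\Big)d\omega^2 .$$

For a small fixed $\delta$, take $u_K=\chi(\xi/\delta)U(\xi/\varepsilon)$, and put $t=\varsigma K\varepsilon^2/4$. After the substitution $\xi=\varepsilon|y|$, volume integrals carry the weight $(1-tx)^{h-1}$ and the Dirichlet integral carries the weight $(1-tx)^h$.

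For the probability measure proportional to $|y|^{2j}(1+x)_+^{-c}\,dy$, beta integrals show that the first two moments of $x$, when finite, are

$$\frac{h+j}{c-h-j-1}\qquad\text{and}\qquad\frac{(h+j)(h+j+1)}{(c-h-j-1)(c-h-j-2)} .$$

Define

$$\Phi(h,d)=1-\frac{h(h-1)}d\,t+\frac{(h+1)h(h-1)(h-2)}{2d(d-1)}\,t^2 .$$

The moment bounds above make all cutoff and Taylor errors $o(\varepsilon^4)$. Up to such errors,

$$\frac{\int u_K^{\alpha+1}}{\varepsilon^n\int U^{\alpha+1}}=\Phi(h,d),\qquad\frac{\int u_K^{2\alpha}}{\varepsilon^n\int U^{2\alpha}}=\Phi(h,d+1).$$

Using (19) for the scalar curvature term, we similarly obtain

$$\begin{aligned}\frac{\mathcal E_{g_K}(u_K)}{\varepsilon^{n-2}M_0}&=1-\frac{h(h+1)}dt+\frac{(h-1)h(h+1)(h+2)}{2d(d-1)}t^2+\frac{2(2h-1)}dt\Big(1-\frac{h(h-1)}{d-1}t\Big)\\&=\Phi(h-1,d).\end{aligned}$$

Now

$$\log\Phi(h,d)=-\frac{h(h-1)}dt+\frac{h(h-1)\big(h(h-1)-2d\big)}{2d^2(d-1)}t^2+O(t^3).$$

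Therefore

$$\begin{aligned}\log\frac{\mathcal Y_{g_K}(u_K)}\Lambda&=\log\Phi(h-1,d)+\frac{d+2-h}h\log\Phi(h,d)-\frac{d+1}h\log\Phi(h,d+1)+o(\varepsilon^4)\\&=-C_\alpha t^2+o(\varepsilon^4).\end{aligned} \tag{20}$$

*Step 2: transfer to $M$.* Apply Lemma 6 to both $g_K$ and $g$, with $a=a_0\varepsilon^2$ and $b$ chosen as in Section 4 for this $U$. For $g_K$, the function $\rho=\xi+O(\xi^3)$ is radial, so $u_K=w_\varepsilon(\rho)$ for some $w_\varepsilon$. Define $u=w_\varepsilon(\rho)$ on $M$. Then $u$ and $u_K$ are equimeasurable.

The functions $w_\varepsilon(\varepsilon|y|)$ and their gradients converge pointwise to $U$ and $\nabla U$. If $\alpha>1$, they are dominated by $C(1+|y|)^{-2\beta}$ and $C(1+|y|)^{-2\beta-1}$ respectively. If $\alpha<1$, they are uniformly bounded and have uniformly bounded supports.

The terms of Lemma 6 involving only $S_0$ agree for the two metrics. Dominated convergence therefore gives

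$$\begin{aligned}\lim_{\varepsilon\to0}\frac{\mathcal E_g(u)-\mathcal E_{g_K}(u_K)}{\varepsilon^{n+2}}={}&\frac{\Delta S}{2n}\Big(\frac{\int|y|^2U^2}{2(1+\alpha)}-\frac{M_4}{(n+2)(n+4)}\Big)\\&-M_4\Big(\frac{|W|^2}{12n(n+2)(n+4)}+\frac{e|E|^2}{18n(n+2)^3}\Big).\end{aligned}$$

The first bracket vanishes by (19). Together with (20), this gives

$$\log\frac{\mathcal Y_g(u)}\Lambda=-\varepsilon^4\Big[\frac{C_\alpha K^2}{16}+\frac{M_4}{M_0}\Big(\frac{|W|^2}{12n(n+2)(n+4)}+\frac{e|E|^2}{18n(n+2)^3}\Big)\Big]+o(\varepsilon^4).$$

The left side is nonnegative by hypothesis. Hence $S$, $W$ and $E$ all vanish at $p$, and $V$ is flat.

*Step 3: optimality.* Let $n=3$ and $9/5<\alpha<3$. On a scalar-flat manifold $\mathcal Y_g=\mathcal Q_g$, so small Schwarzschild balls are counterexamples by Theorem 2(b).

Let $n\ge4$ and $\alpha=\frac{n+1}{n-1}$. Wang and Zhang [16, Theorem 1.1 and (1.3)] proved that every $u\in H^1(\mathbb S^n)$ satisfies

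$$\int_{\mathbb S^n}\Big(|\nabla u|^2+\frac{(n-1)^2}4u^2\Big)\Big(\int_{\mathbb S^n}|u|^{\frac{2n}{n-1}}\Big)^{2/n}\ge\frac{(n-1)^2}4|\mathbb S^n|^{2/n}\int_{\mathbb S^n}|u|^{\frac{2(n+1)}{n-1}} .$$

For this $\alpha$ we have $\int U^{\alpha+1}=2^{-n}|\mathbb S^n|$ and $\int|\nabla U|^2=(n-1)^2\int U^{2\alpha}$. Thus $\Lambda=\frac{(n-1)^2}4|\mathbb S^n|^{2/n}$, and their inequality says that $\mathcal Y_g\ge\Lambda$ on the round sphere. So rigidity fails at $\alpha_n$. $\square$
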